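\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\pres}[2]{\langle #1\mid #2\rangle}

\title[Saturation criteria for generalized loxodromic elements]{Elementary proofs of the saturation criteria for generalized loxodromic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbott and Hume showed that an infinite order element of a $C'(\frac16)$ group is generalized loxodromic if its powers are sufficiently sparse in the defining relators. We give an elementary proof in which one Euler characteristic count replaces both the theory of contracting geodesics and the construction of quasi-trees. It works for arbitrary generating sets. We also derive their complementary obstruction directly from the definition of acylindricity.
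\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about groups with some negative curvature is proved by letting them act on hyperbolic spaces, and such arguments say most about the elements which act loxodromically. It is therefore useful to be able to tell from a presentation whether a given element is loxodromic in some well-behaved action.

An isometric action of a group $G$ is \textbf{acylindrical} if for each $\eps$ there are $\Lambda$ and $N$ such that, given two points at least $\Lambda$ apart, no more than $N$ elements of $G$ move both by at most $\eps$. Following Osin \cite{Os}, the elements which are loxodromic in some acylindrical action on a hyperbolic space are called \textbf{generalized loxodromic}. In a finitely generated group this notion lies between two properties of the Cayley graph:
\begin{itemize}
\item strongly contracting elements are generalized loxodromic \cite{BBF};
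\item generalized loxodromic elements are Morse \cite{Si}.
\end{itemize}
Neither implication can be reversed \cite{ACGH,AH}, and a Morse element may fail to be loxodromic in every action on a hyperbolic space \cite{AZ}. Abbott and Hume \cite{AH} found two finer criteria. The purpose of this paper is to prove them by elementary means.

\subsection{Saturation}
For a cyclically reduced word $v$, let $C_v$ be the cycle labeled by $v$. If $w$ is also cyclically reduced, the \textbf{saturation} $\sat_w(v)$ is the proportion of edges of $C_v$ that lie on a subpath labeled by a cyclic permutation of $w^{\pm1}$. The first criterion is an obstruction.

\begin{theorem}[{\cite[Theorems 1.3 and 4.4]{AH}}]\label{thm:obstruction}
Let $G$ be generated by a finite set $S$, and let $w,v_1,v_2,\ldots\in F(S)$ be cyclically reduced. Suppose that each $v_i$ is trivial in $G$, and that the label-preserving maps $C_{v_i}\to\Cay(G,S)$ are quasi-isometric embeddings with uniform constants. If
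\[
\lim_{n\to\infty}\limsup_{i\to\infty}\sat_{w^n}(v_i)>0,
\]
then $w$ is not generalized loxodromic.
\end{theorem}

The proof in \cite{AH} uses hyperbolically embedded subgroups and the bound on isolated components from \cite[Proposition 4.14]{DGO}. Ours takes place in the space on which $G$ acts. It rests on a variant of Olshanskii's polygon lemma \cite[Lemma 25]{Ol}, for which we include a short proof.

\subsection{Small cancellation groups}
Our main concern is the second criterion. For a relator $r$, let $p_r$ be the greatest length of a piece that can be read on $C_r$. A cyclically reduced word is \textbf{cyclically Dehn-reduced} if none of its cyclic permutations contains more than half of a relator. Every shortest representative of a conjugacy class has this property.

\begin{theorem}[{\cite[Theorem 1.5]{AH}}]\label{thm:main}
Let $G=\pres SR$ be a $C'(\frac16)$ presentation, with $S$ of any cardinality. Let $w$ be a cyclically Dehn-reduced word of infinite order in $G$. If, for some $m\geq1$,
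\begin{equation}\label{eq:sparse}
\sup_{r\in R}\ p_r\cdot\sat_{w^m}(r)<\infty,
\end{equation}
then $w$ is generalized loxodromic.
\end{theorem}

Abbott and Hume cut the relators along long paths labeled by new generators. They show that $G$ embeds in the resulting $C'(\frac16)$ group and acts properly on its Cayley graph. They then deduce that $w$ is strongly contracting there from the local-to-global theorem of \cite{ACGH}, which depends on a classification of geodesic quadrangles. Finally, they obtain a hyperbolic space from the quasi-tree construction of \cite{BBF}.

We keep their idea of cutting relators, but cut along single edges and ask only for the condition $C(7)$. Each cut is then a Tietze transformation, so there is no larger group. We show that $w$ is a loxodromic WPD element on the Gruber--Sisto coned-off graph \cite{GS} of the new presentation. Hyperbolicity of this graph, loxodromy and WPD all follow from one inequality, Lemma~\ref{lem:count}(ii). We need no contraction, no classification of polygons and no projection complexes. Apart from textbook facts, the only quoted result is Osin's theorem that loxodromic WPD elements are generalized loxodromic, which is also the last step in \cite{AH}.

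Since properness is not used, $S$ may be infinite. This case is left open in \cite[Remark 3.3]{AH}, where a direct verification of WPD is suggested.

\subsection{The hypotheses}
Condition \eqref{eq:sparse} is equivalent to the one in \cite{AH}, which is written with a $\limsup$. (Counting $w^{-m}$ as well as $w^m$ at most doubles the supremum, as $R$ is closed under inversion.) We have made explicit two conventions that do not appear in the statements in \cite{AH}. The theorems are false without them.

First, the word $w$ in Theorem~\ref{thm:main} cannot be an arbitrary representative. In the $C'(\frac16)$ group with relators $r_n=ab^{n^2+1}ab^{n^2+2}\cdots ab^{(n+1)^2}$, $n\geq12$, the element $b$ has infinite order and is not generalized loxodromic \cite[Example 4.6]{AH}. The word $w=r_{12}b$ represents $b$, yet $\sat_{w^2}$ vanishes on all relators. Our convention excludes only words for which \eqref{eq:sparse} is vacuous: if $w^3$ occurs in a relator, then $w^2$ is a piece by Lemma~\ref{lem:period}, so $w$ is automatically cyclically Dehn-reduced.

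Second, $S$ must be finite in Theorem~\ref{thm:obstruction}. The relators $a^kx_{k,1}\cdots x_{k,6k}$, $k\geq1$, satisfy $C'(\frac16)$, so they embed isometrically, and their $a^n$--saturation is $\frac17$ for $k\geq n$. However, they define a free group in which $a$ belongs to a basis.

\subsection*{Plan of the paper}
Background is collected in \S\ref{sec:prelim}. Theorem~\ref{thm:main} is proved in \S\ref{sec:lox} and Theorem~\ref{thm:obstruction} in \S\ref{sec:nonlox}. These two sections are independent.

\section{Preliminaries}\label{sec:prelim}

\subsection{Small cancellation theory}
Sets of relators consist of non-empty cyclically reduced words and are closed under inversion and cyclic permutation. A \textbf{piece} is a common prefix of two distinct relators. Subwords and inverses of pieces are pieces. The condition $C'(\frac16)$ says that each piece in a relator $r$ is shorter than $|r|/6$. It implies $C(7)$, which says that no relator is a product of at most six pieces. Relators may be proper powers.

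We use van Kampen diagrams as in \cite[Chapter V]{LS}. Recall that a diagram with the fewest faces for its boundary label is reduced. We also use \textbf{Greendlinger's lemma}: a non-empty reduced word which is trivial in a $C'(\frac16)$ group contains more than half of a relator.

Given $r\in R$, write $r=u^n$ with $u$ not a proper power, and put $O_r=C_u$. Let $\Gamma_R$ be the disjoint union of the cycles $O_r$, one for each relator up to inversion and cyclic permutation. Paths in cycles do not backtrack, but may wind. Reading $|r|$ letters from a directed edge of $O_r$ gives a bijection from the directed edges of $\Gamma_R$ to $R$. Under $C'(\frac16)$, it follows that
\begin{equation}\label{eq:twopaths}
\text{a word which labels two different paths in $\Gamma_R$ is a piece.}
\end{equation}
Indeed, it is a common prefix of powers of two distinct relators, and it is shorter than both relators because no relator is a piece.

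Given a non-empty cyclically reduced word $w$, a \textbf{run} (of $w$) is a subword of some $w^k$ with $k\in\Z$.

\begin{lemma}\label{lem:period}
Let $w$ have infinite order in $\pres SR$. If a relator $r$ begins with a run $w's$, where $|w'|=|w|$, then $s$ is a piece. In particular, if the relators contain arbitrarily long runs, then every run is a piece.
\end{lemma}

\begin{proof}
By periodicity, $s$ is a prefix both of $r$ and of its cyclic permutation $w'^{-1}rw'$. If these were equal, then $w'$ and $r$ would commute in $F(S)$ and so have a common non-trivial power, and $w$ would have finite order. For the last claim, note that any given run, or its inverse, occurs in every sufficiently long run.
\end{proof}

\subsection{Hyperbolic spaces}
Hyperbolic spaces are geodesic. Write $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. In a hyperbolic space we fix $\delta>0$ such that, for all points $o,x,y,z$:
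\begin{itemize}
\item[(H1)] $(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta$;
\item[(H2)] points of geodesics $[o,x]$ and $[o,y]$ at the same distance $t\leq(x|y)_o$ from $o$ are at most $\delta$ apart.
\end{itemize}
We use the Morse lemma \cite[III.H.1.7]{BH}, and the fact that a connected graph is hyperbolic if its loops of length $n$ can be filled with $O(n)$ triangles \cite[III.H.2.9]{BH}.

Let $G$ act on a hyperbolic space with base point $o$. An element $g$ is \textbf{loxodromic} if $k\mapsto g^ko$ is a quasi-isometric embedding of $\Z$. It is \textbf{WPD} \cite{BF} if for each $\eps$ there is $k$ such that only finitely many elements of $G$ move both $o$ and $g^ko$ by at most $\eps$. Neither property depends on $o$.

\begin{theorem}[{\cite[Theorem 1.4]{Os}}]\label{thm:osin}
An element of a group is generalized loxodromic if and only if it is loxodromic and WPD in some action on a hyperbolic space.
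\end{theorem}

\section{Recognizing generalized loxodromic elements}\label{sec:lox}

We first give a criterion for $C(7)$ presentations, and then bring the presentation in Theorem~\ref{thm:main} into a form to which it applies.

\subsection{The coned-off graph}
Let $G=\pres TQ$ be a $C(7)$ presentation. A \textbf{chord} is a letter of $T^{\pm1}$ or a subword of a power of a relator. The \textbf{coned-off graph} $\hat X$ has vertex set $G$, and distinct vertices $g,h$ are adjacent when a chord represents $g^{-1}h$.

\begin{proposition}\label{prop:wpd}
Let $w\in F(T)$ be a non-empty cyclically reduced word such that:
\begin{enumerate}[\rm(a)]
\item no non-empty run is trivial in $G$;
\item the runs which occur in relators have bounded length;
\item no relator is a product of a run and at most three pieces.
\end{enumerate}
Then $\hat X$ is hyperbolic, and $w$ is loxodromic and WPD on $\hat X$.
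\end{proposition}

The hyperbolicity of $\hat X$, which does not involve $w$, is due to Gruber and Sisto \cite[Theorem 3.1]{GS}. We include it because it follows at once from the next lemma. The rerouting of chords in that lemma comes from their work, and the count is a form of the classical curvature formula \cite[\S V.3]{LS}.

An \textbf{$n$--gon} is a word $W_1\cdots W_n$ which is trivial in $G$, where each \textbf{side} $W_i$ is non-trivial in $G$ and is a chord or a run. We declare each side to be either a chord side or a run side. Consider all ways of replacing the chord sides by chords representing the same elements, and all diagrams for the resulting words. A \textbf{minimal diagram} $\Delta$ is one with the fewest faces among these.

The \textbf{corners} of $\Delta$ are the initial vertices of the sides. Its \textbf{nodes} are the corners and the vertices of valence other than $2$. The nodes divide the $1$--skeleton into \textbf{arcs}. Each arc has two \textbf{banks}, and each bank belongs to a face or to a side. Let $\deg\Pi$ be the number of banks belonging to the face $\Pi$, and let $b$ be the number of banks belonging to sides.

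\begin{lemma}\label{lem:count}
In a minimal diagram for an $n$--gon:
\begin{enumerate}[\rm(i)]
\item each arc of a face is labeled by a piece, unless it lies on a run side;
\item $\sum_\Pi(\deg\Pi-6)+b\leq4n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An arc with faces on both banks is labeled by a piece because $\Delta$ is reduced. Suppose an arc lies on a face $\Pi$ and on a chord side, and that its label $\alpha$ is not a piece. Write $q=\alpha\beta$ for the label of $\Pi$ and $A\alpha B$ for the chord. Since $q$ is the only relator beginning with $\alpha$, the chord can be read on $C_q$ with the two copies of $\alpha$ aligned. The free reduction of $A\beta^{-1}B$ can then also be read on $C_q$, so it is a chord representing the same element. Deleting $\Pi$ and the arc shows that with this chord fewer faces suffice, contrary to minimality.

(ii) Let there be $V$ nodes, $E$ arcs and $F$ faces. Sides are reduced words and relators are cyclically reduced, so every node other than a corner has valence at least $3$. Hence $2E\geq3V-2n$. With $V-E+F=1$ this gives $E\leq3F+2n$. Counting banks, we get $\sum_\Pi\deg\Pi+b=2E\leq6F+4n$.
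\end{proof}

Now assume (a)--(c). Let $Q_0$ be the set of relators which begin with a run that is not a piece. By (b) there are only finitely many such initial runs, and each determines its relator, so $Q_0$ is finite. Let $T_0$ be the finite set of generators occurring in $w$ or in $Q_0$. Let $M$ bound the lengths of $w$, of the elements of $Q_0$, and of the runs in (b). By (c) a run contains no whole relator, so a run which occurs in a chord also has length at most $M$.

Call a face \textbf{small} if its degree is at most $6$, and \textbf{large} otherwise. By $C(7)$, a small face has an arc whose label is not a piece, and by Lemma~\ref{lem:count}(i) this arc lies on a run side. Thus small faces are labeled by elements of $Q_0$.

\begin{lemma}\label{lem:key}
There is a constant $K$ with the following property. Let $\Delta$ be a minimal diagram for an $n$--gon which has a run side $P$ labeled by $w^k$, $k\geq1$, and at most one other run side $P'$. Let $U$ be the union of $P$ and the boundaries of the small faces with an arc on $P$. Define $U'$ likewise from $P'$, with $U'=\emptyset$ if there is no $P'$. If $U\cap U'=\emptyset$, then $k\leq Kn$.
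\end{lemma}

\begin{proof}
Let $\Pi$ be a small face, and let $e(\Pi)\geq1$ be the number of its arcs on run sides. We claim that $\deg\Pi+e(\Pi)\geq6$. If $e(\Pi)=1$, this follows from (c). Suppose $e(\Pi)\geq2$. As $U\cap U'=\emptyset$, these arcs all lie on the same run side, which is a simple path by (a). If two of them were consecutive on $\partial\Pi$, they would therefore be consecutive on that side too. The vertex between them would then have valence $2$ and not be a corner, so it would not be a node. Hence $\deg\Pi\geq2e(\Pi)$, and the claim follows.

Let $b_0$ be the number of banks belonging to chord sides. Then $b\geq b_0+\sum_{\Pi\text{ small}}e(\Pi)$, so the claim and Lemma~\ref{lem:count}(ii) give $\sum_{\Pi\text{ large}}(\deg\Pi-6)+b_0\leq4n$. Since $\deg\Pi\leq7(\deg\Pi-6)$ for large faces,
\begin{equation}\label{eq:28}
\sum_{\Pi\text{ large}}\deg\Pi+b_0\leq28n.
\end{equation}

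Next we push $P$ across its small faces. Let $Z$ be the set of arcs exactly one of whose banks belongs to $P$ or to a small face with an arc on $P$. As a chain modulo $2$, this is the sum of $P$ and the boundaries of those faces, so $Z$ contains a simple path $\zeta$ joining the ends of $P$. Since $U\cap U'=\emptyset$, the other bank of each arc of $Z$ belongs to a large face or to a chord side. By \eqref{eq:28}, the path $\zeta$ has at most $28n$ arcs. Each of them lies on a small face, or is labeled by a run occurring in a relator or a chord. In either case its label is a word over $T_0$ of length at most $M$.

Map the vertices of $\Delta$ to $G$ using the labels, so that $P$ starts at $1$, and measure distances in the word metric of $\langle T_0\rangle$. Each node of $\zeta$ lies in $U$, hence within $2M$ of some $w^i$. Choose such an exponent for each node, taking $0$ for the first and $k$ for the last. The exponents $i,j$ of consecutive nodes satisfy $|w^{j-i}|_{T_0}\leq5M$. As $T_0$ is finite and $w$ has infinite order by (a), this forces $|j-i|\leq J$ for a constant $J$ independent of $\Delta$. Therefore $k\leq28Jn$.
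\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wpd}]
A loop of length $n$ in $\hat X$ gives an $n$--gon with only chord sides. A minimal diagram for it has no small faces, so $\sum_\Pi\deg\Pi+b\leq28n$ by Lemma~\ref{lem:count}(ii). The nodes on any one face or side map to a complete subgraph of $\hat X$. The loop can therefore be filled with at most $28n$ triangles, and $\hat X$ is hyperbolic.

Let $d$ be the metric of $\hat X$. The run $w^k$ and a geodesic from $w^k$ to $1$ form a polygon with a single run side. Lemma~\ref{lem:key} gives $k\leq K(d(1,w^k)+1)$, so $w$ is loxodromic.

Given $\eps$, fix $k>K(2\eps+2)$, and suppose $d(1,h)\leq\eps$ and $d(w^k,hw^k)\leq\eps$. Take the run side $P$ labeled $w^k$ from $1$ to $w^k$, and the run side $P'$ labeled $w^{-k}$ from $hw^k$ to $h$. Joining them by geodesics gives a polygon with at most $2\eps+2$ sides. By Lemma~\ref{lem:key}, the sets $U$ and $U'$ meet. Hence $h$ is represented by a word over $T_0$ of length at most $2k|w|+2M$. There are finitely many such words, so $w$ is WPD.
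\end{proof}

\subsection{Cutting the relators}
The next lemma is the only place where \eqref{eq:sparse} is used. It is our version of the construction in \cite[Theorem 3.2]{AH}.

\begin{lemma}\label{lem:cut}
In the setting of Theorem~\ref{thm:main}, suppose that every run is a piece. Then $G$ has a $C(7)$ presentation $\pres TQ$, with $T\supseteq S$, in which $w$ satisfies {\rm(b)} and {\rm(c)}.
\end{lemma}

\begin{proof}
Let $D$ be the supremum in \eqref{eq:sparse}, and fix an integer $N\geq\max\{24D,m|w|\}$. We alter only those cycles $O_r=C_u$ of $\Gamma_R$ on which a run longer than $N$ can be read. Consider one of them, with $r=u^n$, and put $p=p_r$. Runs are pieces, so $p>N$.

Color an edge of $O_r$ red if it lies on a path labeled by a run of length $m|w|$. The proportion of red edges is $\sat_{w^m}(r)\leq D/p<1$. Starting from an edge which is not red, go once around $O_r$ and \textbf{mark} the terminal vertex of every $N$th red edge. Every path labeled by a run longer than $N$ then has a mark in its interior. The number $t$ of marks satisfies
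\[
1\leq t\leq\frac{D|u|}{pN}\leq\frac{|u|}{24p}.
\]
So $O_r$ contains $3t$ edge-disjoint paths of length $8p$, and at least $2t$ of them have no mark in their interior. Call these \textbf{anchors}. There are more anchors than marks.

As long as a mark remains, some anchor is immediately followed by a mark in the cyclic order of the remaining anchors and marks. Let $v$ label the path from the start of this anchor to this mark, and let $vv'$ label the whole cycle. Introduce a new generator $y$, and replace the cycle by two cycles labeled $vy^{-1}$ and $yv'$. Correspondingly, replace the relator $(vv')^n$ by $vy^{-1}$ and $(yv')^n$. This is a Tietze transformation. Erase the mark and continue with the cycle $yv'$, which has one anchor and one mark fewer.

Having done this for all the cycles concerned, we obtain a union of cycles $\Gamma'$ and, after symmetrizing, a presentation $\pres TQ$ of $G$. The new relators are cyclically reduced, since a new generator occurs at most once on each cycle. By construction:
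\begin{itemize}
\item every new cycle contains an anchor;
\item every path in $\Gamma'$ labeled over $S$ comes from a path in $\Gamma_R$ with no mark in its interior, and different paths come from different paths.
\end{itemize}
The second property gives (b), with bound $N$. Moreover, a non-empty piece of $Q$ labels two different paths in $\Gamma'$. So, by \eqref{eq:twopaths}, a piece of $Q$ which is a word over $S$ is a piece of $R$.

Suppose that $q\in Q$ is a product of at most six words, each a run or a piece of $Q$. If $q$ is an unaltered relator, then all these words are pieces of $R$, contrary to $C'(\frac16)$. If $q$ is new, then the factors divide an anchor on $C_q$ into at most seven parts. Each part is a piece of $R$ read on the original cycle $O_r$, so it has length at most $p_r$. This is impossible, as the anchor has length $8p_r$. Both $C(7)$ and (c) follow.
\end{proof}

It remains to deal with the possibility that a power of $w$ contains more than half of a relator although no cyclic permutation of $w$ does. Gruber treats this phenomenon in a similar way in \cite[Theorem 4.2]{Gr}.

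\begin{lemma}\label{lem:square}
Let $w$ be cyclically Dehn-reduced and of infinite order in a $C'(\frac16)$ group $G=\pres SR$. Suppose some run of $w$ is more than half of a relator. Then $w^2$ or $w^{-2}$ is conjugate in $G$ to a cyclically reduced word $z$ such that every run of $z$ occurring in a relator $r'$ has length at most $\min\{|z|,|r'|/2\}$.
\end{lemma}

\begin{proof}
Let $r$ be a relator as in the hypothesis, and let $u$ be a longest run occurring in a cyclic permutation of $r$. Permuting $r$, and replacing $w$ by a cyclic permutation of $w^{\pm1}$, we may assume that $u$ is a prefix of $r$ and of a positive power of $w$. As $w$ is cyclically Dehn-reduced, $|w|\leq|r|/2<|u|$. By Lemma~\ref{lem:period}, $u=ws$ with $0<|s|<|r|/6$. Thus $|s|<|w|$, and we can write
\[
w=sx,\qquad r=sxsy^{-1},\qquad |r|/6<|x|,|y|<|r|/2.
\]
In particular, neither $x$ nor $y$ is a piece. The word $z=yx$ equals $w^2$ in $G$. By the maximality of $u$, the words $x$ and $y^{-1}$ have different first letters and different last letters, so $z$ is cyclically reduced.

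Let $v$ be a subword of a relator $r'$ and of a power of $z$, which we may take to be positive. If $v$ lies within one copy of $x$ or $y$, then either $v$ is a piece or $|r'|=|r|$, and the bound follows.

Otherwise, divide $v$ at the junctions between the copies of $x$ and $y$. In powers of $z$, these copies sit in the middle of $yxy$ and $xyx$. In the cyclic words $r^{\pm1}$, they sit in the middle of $sxs$ and $s^{-1}ys^{-1}$. Since $r$ is cyclically reduced, the neighboring letters in the two situations differ at both ends. Each part of $v$ thus occurs in $r'$ and in $r^{\pm1}$ with different neighbors, so it is a piece. In particular no part is a whole copy of $x$ or $y$, so there are only two parts. Hence $|v|\leq|z|$ and $|v|<|r'|/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the relators contain arbitrarily long runs. By Lemma~\ref{lem:period} every run is a piece, so (a) holds by Greendlinger's lemma. Lemma~\ref{lem:cut} provides a $C(7)$ presentation of $G$ in which (b) and (c) hold as well.

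Otherwise (b) holds in $\pres SR$. Conjugating or passing to a non-zero power does not affect whether an element is loxodromic. So, replacing $w$ by the word $z$ of Lemma~\ref{lem:square} if necessary, we may assume in addition that no run is more than half of a relator. Then (a) follows from Greendlinger's lemma and (c) from $C'(\frac16)$.

In both cases Proposition~\ref{prop:wpd} and Theorem~\ref{thm:osin} complete the proof.
\end{proof}

\begin{remark}
Lemma~\ref{lem:cut} needs only that anchors outnumber marks and that no anchor is a product of at most seven pieces. This can happen when \eqref{eq:sparse} fails. For example, the group in \cite[Theorem 1.2]{AH} has relators $a^{2^k}\prod_{i=1}^{2^{k+4}}dw_k^i$, and no piece contains two letters $d^{\pm1}$. Mark the $2^k-1$ interior vertices of $a^{2^k}$, and divide the product into $2^k$ anchors of sixteen factors each. It follows that $a$ is generalized loxodromic, with no need for a separate construction.
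\end{remark}

\section{Recognizing non-generalized loxodromic elements}\label{sec:nonlox}

In this section we prove Theorem~\ref{thm:obstruction}. Let $Y$ be a hyperbolic space, with $\delta$ as in (H1) and (H2), and let $\Lambda>0$. A geodesic $\gamma$ \textbf{overlaps} a geodesic $\gamma'$ if there are two points of $\gamma$, at distance $\Lambda$ from each other, which both lie within $3\delta$ of $\gamma'$.

\subsection{Geodesic polygons}
The following lemma is a variant of \cite[Lemma 25]{Ol}. We derive it from Frink's chain inequality \cite{Fr}, familiar from the construction of visual metrics.

\begin{lemma}\label{lem:polygon}
There is a constant $C=C(\delta,\Lambda)$ such that, in any geodesic $n$--gon in $Y$, the sides which overlap no other side have total length at most $Cn$.
\end{lemma}

\begin{proof}
Let the sides be $\sigma_i=[x_{i-1},x_i]$, and base all Gromov products at $o=x_0=x_n$. Put $h_i=d(o,x_i)$, $m_i=(x_{i-1}|x_i)$ and $a=2^{1/(2\delta)}$. For $i<j$ we have the chain inequality
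\begin{equation}\label{eq:chain}
a^{-(x_i|x_j)}\leq2\sum_{i<s\leq j}a^{-m_s}.
\end{equation}
To see this, call the sum $\Sigma$, and choose $s$ so that the terms before the $s$th, and those after it, each add up to at most $\Sigma/2$. By induction on $j-i$, we have $a^{-(x|y)}\leq\Sigma$ for each of the pairs $(x_i,x_{s-1})$, $(x_{s-1},x_s)$, $(x_s,x_j)$ whose two indices differ. At most two applications of (H1), each costing a factor $\sqrt2$, give \eqref{eq:chain}.

Let $I$ index the sides which overlap no other side. The length of $\sigma_i$ is $(h_{i-1}-m_i)+(h_i-m_i)$. Reversing the polygon exchanges the two terms, so it suffices to bound $\sum_{i\in I}(h_i-m_i)$.

For real $t$, let $I_t$ be the set of $i\in I$ with $m_i<t\leq h_i-\Lambda$. Given $i\in I_t$, let $j>i$ be least with $m_j<t$; it exists because $h_n=m_n=0$. Suppose $(x_i|x_{j-1})\geq t+\Lambda$. For $\tau\in[t,t+\Lambda]$, apply (H2) three times, passing from $\sigma_i$ to $[o,x_i]$, then to $[o,x_{j-1}]$, then to $\sigma_j$. This shows that the point of $\sigma_i$ at distance $h_i-\tau$ from $x_i$ lies within $3\delta$ of $\sigma_j$. So $\sigma_i$ overlaps $\sigma_j$, contrary to $i\in I$.

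Hence $(x_i|x_{j-1})<t+\Lambda$. In particular $j-1>i$, and \eqref{eq:chain} gives $a^{-t-\Lambda}\leq2\sum_{i<s<j}a^{-m_s}$. These ranges of $s$ are disjoint for distinct $i\in I_t$, and $m_s\geq t$ on each of them. Therefore
\[
|I_t|\leq2a^\Lambda\sum_{s:\,m_s\geq t}a^{t-m_s}.
\]
Integrating over $t$ yields $\sum_{i\in I}(h_i-m_i-\Lambda)\leq2a^\Lambda n/\ln a$, as required.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Suppose that $G$ acts acylindrically on a hyperbolic space $Y$ with $w$ loxodromic. Fix $o\in Y$ and, for each $g\in G$, a geodesic $\gamma_g$ from $o$ to $go$. The \textbf{shadow} of a path from $g$ to $g'$ in $\Cay(G,S)$ is the geodesic $g\gamma_{g^{-1}g'}$.

The orbit map sends paths labeled by runs to uniform quasi-geodesics. So there is $c>0$ such that every sufficiently long path $P$ labeled by a run has a shadow of length at least $c|P|$. Now let $B,B'$ be edge-disjoint subpaths of a path labeled by a run. By the Morse lemma, any point of the shadow of $B$ within $3\delta$ of the shadow of $B'$ is uniformly close to the image of the end of $B$ nearer to $B'$. We can thus fix $\Lambda$ so large that such shadows never overlap. We also take $\Lambda$ large enough for the definition of acylindricity with displacement $6\delta+2$.

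Given geodesic segments $\gamma,\gamma'$, there are only finitely many $h\in G$ such that $\gamma$ overlaps $h\gamma'$. Indeed, each such $h$ gives a point $(x,y,x',y')$ of the compact set $\gamma\times\gamma\times\gamma'\times\gamma'$ with $d(x,y)=\Lambda$ and $d(x,hx'),d(y,hy')\leq3\delta$. If $h_1$ gives a point whose coordinates are within $1$ of these, then $h_1h^{-1}$ moves both $x$ and $y$ by at most $6\delta+2$. Acylindricity and compactness prove the claim.

Choose $\eps>0$ less than the limit in the theorem, and let $C$ be as in Lemma~\ref{lem:polygon}. Fix an integer $l>6C/(c\eps)$ so large that the lower bound on shadows applies to runs of length at least $l$. A \textbf{block} is a path of length between $l$ and $2l$. Since $S$ is finite, there are finitely many blocks up to translation. By the previous paragraph, if the shadow of a block $B$ overlaps that of a block $B'$, then $B$ and $B'$ are uniformly close in $\Cay(G,S)$. The cycles $C_{v_i}$ are uniformly quasi-isometrically embedded, so there is a constant $F$ such that, when both blocks are subpaths of $C_{v_i}$, the block $B'$ lies in the $F$--neighborhood of $B$ in $C_{v_i}$.

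Choose $n$ with $n|w|\geq4F+8l$, and then $v=v_i$ with $\sat_{w^n}(v)>\eps$. Divide $C_v$ into blocks. Their shadows form a geodesic polygon with at most $|v|/l$ sides. Take a maximal family of edge-disjoint subpaths of $C_v$ labeled by runs of length $n|w|$. By maximality, its total length is at least $\eps|v|/3$. Call a block of the division \textbf{deep} if it lies in a member of this family, at distance at least $F$ from both ends. Deep blocks cover at least half of each member, so their shadows have total length at least $c\eps|v|/6$.

If the shadow of a deep block overlapped another side of the polygon, the two blocks would lie in the same member of the family, contrary to the choice of $\Lambda$. Lemma~\ref{lem:polygon} therefore gives $c\eps|v|/6\leq C|v|/l$, which contradicts the choice of $l$.
\end{proof}

\end{document}
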